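# Dark solitons under a uniform force: the Mössbauer limit at exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dark soliton in a condensate held by a uniform force obeys the Busch–Anglin equation of motion for a time exponentially long in its energy, even when it is launched into an arbitrary sound field of much smaller energy. The soliton's energy falls logarithmically in time. For a quiet condensate we find the invariant that replaces the energy, and show that the soliton finally dissolves into sound. This quiet motion also occurs at the edge of any smooth trap.

A dark soliton is only a hole in a condensate, yet it has a position, a velocity and a mass. It is natural to ask how long it can go on acting as a particle while it is pushed through the field of which it is made. Busch and Anglin [1] gave the leading-order picture: the emitted sound takes up momentum but hardly any energy, as the crystal does in the Mössbauer effect. In this Letter we follow the motion, with error bounds, from the turning point to the end of the soliton's life. We treat a uniform force first, and then the edge of a general trap.

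In the units of Ref. [1], the one-dimensional Gross–Pitaevskii equation (GPE) is

$$i\psi_t=-\tfrac12\psi''+(|\psi|^2+V-\kappa^2)\psi .\tag{1}$$

For constant $V$ it has the solitons $i\dot q+\nu\tanh\nu(x-q)$, with $\nu^2=\kappa^2-V-\dot q^2$ and energy $G=\frac43\nu^3$. Conservation of $G$ in a slowly varying potential gives

$$\ddot q=-\tfrac12V'(q).\tag{2}$$

Eqn. (2) has been rederived and extended to moving backgrounds [2,3], and sound emission has been studied perturbatively and numerically [2,4]. These treatments are formal. There are rigorous results for solitons pinned by weak potentials [5]. Holmer and Malik [6] recently justified the analogous law for a field coupled to the momentum density on a length scale $1/h$, for times of order $h^{-1}\ln(1/h)$ and away from the black soliton.

Our tools are older. The GPE with a linear potential is integrable [7], so solitons can be added to a solution by Bäcklund transformations [8]; these have also been used to prove stability of bright solitons [9]. The closest relatives of our solutions are the Airy-function solitons of the cylindrical KdV equation [10]. Stationary dark solitons in a linear trap were analysed in Ref. [11]. What we add is control of the moving soliton that is uniform in time and in the background.

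Let $V-\kappa^2=Fx$, and scale to $F=1$. The Mössbauer limit is then $G\gg1$. The ground state $u$ is the positive, decreasing Hastings–McLeod solution of $u''=2(x+u^2)u$. It decays like an Airy function as $x\to+\infty$. With $c=\sqrt{-x}$ and $I(x)=\int_x^\infty u$, it satisfies [12,13]

$$u=c-\frac1{16c^5}+O(c^{-11}),\qquad e^{-2I}=\tfrac12e^{-4c^3/3}\,[1+O(c^{-3})]\tag{3}$$

as $x\to-\infty$, and the series for $u$ may be differentiated. The free energy of a state $\varphi$ above the ground state is

$$\tfrac12\int dx\,\big[|A\varphi|^2+(|\varphi|^2-u^2)^2\big],\qquad A=\partial_x-u'/u .\tag{4}$$

By a *background of energy* $E$ we mean a solution $\varphi$ of (1) for which (4) never exceeds $E$. Every initial state of energy $E$ generates one [14].

Fix $0<\delta<1$, and put $\xi=t/2$ and $\lambda=\xi+i\delta$. At each time, the equation

$$r'=-2i\lambda r+\varphi-\bar\varphi r^2\tag{5}$$

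has exactly one solution with $|r|<1$ on the whole line [15]. Define

$$\psi=\varphi+\frac rm,\qquad m=\frac{1-|r|^2}{4\delta}.\tag{6}$$

We will show that $\psi$ solves the GPE exactly, and that it has the following four properties. We write $\langle s\rangle=\sqrt{1+s^2}$. Constants, including those in $O(\cdot)$, are absolute unless we say otherwise.

**(A)** *Let $\varphi$ be any background of energy $E$, and set*

$$\Lambda=\ln(1/\delta),\qquad K=\sqrt{(1+E)\Lambda},\qquad \Gamma(t)=\Lambda-\ln\langle\xi\rangle .$$

*There is a constant $C_0$ such that, whenever $\Gamma\ge C_0K$, $\psi$ has a dark soliton at*

$$q=-\tfrac14t^2-\nu^2,\qquad\text{where}\quad \tfrac43\nu^3=\Gamma(t)+O(K).\tag{7}$$

*Precisely, with $\eta=\sqrt{(1+E)/\nu^3}\ll1$ and for $|x-q|\le\eta\nu^2$,*

$$\begin{aligned}\psi&=\varphi\,\frac{\nu+i\xi}{\nu^2+\xi^2}\,\big[-i\xi+\nu\tanh\nu(x-q)\big]+O(\eta\nu),\\ |\psi|^2&=|\varphi|^2-\nu^2\,\mathrm{sech}^2\nu(x-q)+O(\eta\nu^2).\end{aligned}\tag{8}$$

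The velocity parameter in (8) is exactly $-t/2$, as Eqn. (2) requires. The soliton stays within $O(\Lambda^{2/3})$ of the parabola $-t^2/4$ while covering an exponentially large distance. With $F$ restored, its energy is

$$G(t)=G(0)-F\ln(1+F^{2/3}|t|)+O\big(\sqrt{(F+E)G(0)}\big).$$

Thus, for $E\ll G(0)$, the Mössbauer effect holds as long as the logarithm is small compared with $G(0)/F$.

**(B)** *Let $\varphi=u$ and $k=\sqrt{-x-\xi^2}$. Wherever $k$ exceeds a constant and $\delta c\le k^{-4}$,*

$$\begin{aligned}\psi&=\frac{k+i\xi}{c}\,(-i\xi+k\tanh\Theta)+O(k^{-2}),\\ |\psi|^2&=u^2-k^2\,\mathrm{sech}^2\Theta+O(k^{-1}),\qquad 2\Theta=\ln\frac{k^2}{\delta c}-\frac43k^3 .\end{aligned}\tag{9}$$

*If $\delta$ and $\delta|t|$ are below a constant, this region contains the soliton. Its centre $q=-\xi^2-\nu^2$, defined by $\Theta=0$, satisfies*

$$\tfrac43\nu^3+\ln\frac{\sqrt{\nu^2+\xi^2}}{\nu^2}=\Lambda .\tag{10}$$

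Eqn. (10) is the conservation law that replaces $G=\text{const}$. Differentiating it twice gives the correction to Eqn. (2):

$$\ddot q=-\frac12+\frac{\nu^2-\dot q^2}{8\nu(\nu^2+\dot q^2)^2}+O\Big(\frac1{\nu^4|q|}\Big).\tag{11}$$

**(C)** *Let $\varphi=u$. Then $|\psi-u|\le2\delta\sinh2I(x)$ for all $x$ and $t$. Once $\delta|t|$ exceeds a constant,*

$$\sup_x\big||\psi|^2-u^2\big|\le C(\delta|t|)^{-1/2}.\tag{12}$$

By (B) and (C), a quiet soliton of large initial energy $G_0=\frac43\nu_0^3$ lives for a time of order $1/\delta=e^{G_0}/\nu_0$. Statement (C) also covers $\delta$ of order one, where the soliton turns inside the surface layer and there is no small parameter.

**(D)** *Let $V-\kappa^2=\epsilon^{-1}\mathcal V(\epsilon x)$, where $\mathcal V$ is smooth, tends to $+\infty$ in both directions, and has $\mathcal V(0)=0$, $\mathcal V'(0)=1$. For every $\delta$, Eqn. (1) has finite-energy solutions that converge as $\epsilon\to0$ to the solution (6) with $\varphi=u$, uniformly on bounded regions of $(x,t)$.*

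This is the Thomas–Fermi limit of a trap of any shape, seen from an edge with nonzero slope. The harmonic trap is $\mathcal V(s)=s+s^2/2$.

We begin the derivations with two consequences of finite energy. For $x\le0$, the function $|\varphi|-u$ is bounded by $||\varphi|^2-u^2|/u$, and its derivative by $|A\varphi|+|u'/u|\,||\varphi|-u|$. Sobolev's inequality gives the first bound below. Integrating $|A\varphi|^2$ by parts on $x>0$ gives the second:

$$\big||\varphi|-u\big|\le C\sqrt{E/u}\quad(x\le0),\qquad \int_0^\infty\!\big(|\varphi'|^2+\langle x\rangle|\varphi|^2\big)\,dx\le C(1+E).\tag{13}$$

To see that (6) is a solution, recall that for $\dot\lambda=\frac12$ the GPE is the compatibility condition of [7,16]

$$\chi'=U\chi,\qquad \chi_t=\lambda U\chi+\frac i2\begin{pmatrix}-x-|\varphi|^2&\varphi'\\-\bar\varphi'&x+|\varphi|^2\end{pmatrix}\chi,\qquad U=\begin{pmatrix}-i\lambda&\varphi\\ \bar\varphi&i\lambda\end{pmatrix}.$$

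The ratio $r=\chi_1/\chi_2$ obeys (5), and

$$J\equiv|\chi_2|^2-|\chi_1|^2\quad\text{obeys}\quad J'=-2\delta|\chi|^2 .\tag{14}$$

Choose $\chi$ with $J>0$ at $t=0$; it is then square integrable at $+\infty$. The terms $x+|\varphi|^2$ do not change $|\chi|$. Hence on a bounded time interval $|\chi|$ grows by at most $\exp C\int(1+|\varphi|+|\varphi'|)\,dt$, with $C$ depending on the interval. By (13), this factor is bounded for $x>0$ outside a set of finite measure. So $J(x_n,t)\to0$ along some sequence $x_n\to\infty$, and (14) gives $J>0$ at time $t$.

The $r$ in (6) is therefore $\chi_1/\chi_2$ at all times. With $D=\partial_t-\xi\partial_x$, it satisfies

$$Dr=i\delta r'+\tfrac i2(\varphi'+\bar\varphi'r^2)-i(x+|\varphi|^2)r,\tag{15}$$

$$m'=-|r|^2-2m\,\mathrm{Re}(\bar\varphi r),\qquad Dm=\tfrac12\mathrm{Im}(\bar rr')-m\,\mathrm{Im}(\bar\varphi'r).\tag{16}$$

Put $p=r/m$ and $R=(1+|r|^2)/2m=1/m-2\delta$, so that $R^2=|p|^2+4\delta^2$. Using (5), (15), (16) and the identity $Rp'-R'p=(r'-r^2\bar r')/2m^2$, we find

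$$\begin{gathered}p'=-2i\xi p+R(\psi+\varphi),\qquad R'=|\psi|^2-|\varphi|^2,\\ Dp=\tfrac i2R(\psi+\varphi)'-i\big[x+\tfrac12(|\psi|^2+|\varphi|^2)\big]p .\end{gathered}\tag{17}$$

Differentiating the first of these and combining it with the other two gives

$$ip_t+\tfrac12p''=xp+|\psi|^2\psi-|\varphi|^2\varphi .$$

So $\psi=\varphi+p$ solves the GPE.

We also need a bound on $r$. By (5), $\sigma=\mathrm{artanh}|r|$ obeys $\sigma'\ge2\delta\sigma-|\varphi|$. Since $r$ is the limit of solutions vanishing at $x=L\to\infty$ [15],

$$\mathrm{artanh}|r(x)|\le\int_x^\infty e^{-2\delta(s-x)}|\varphi(s)|\,ds .\tag{18}$$

As $|p|=2\delta\sinh2\sigma$, this proves the first claim in (C).

We now derive (A). Fix a time with $\Gamma\ge C_0K$, where $C_0$ is large; no other constant will depend on $C_0$. Then

$$1+E\le K/C_0,\qquad K\ge\sqrt\Lambda\ge C_0,\qquad \delta\langle\xi\rangle\le1/\Lambda ,$$

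and fixed powers of $\Lambda$ can be absorbed into factors $e^{O(K)}$.

Let $f=\chi_2$ and $w=f'/f=\bar\varphi r+i\lambda$. The equation $\chi'=U\chi$ implies $f''=(|\varphi|^2-\lambda^2+\bar\varphi'r)f$. In the co-moving coordinate $\zeta=-x-\xi^2$ this reads

$$f_{\zeta\zeta}=(\zeta+W)f,\qquad |W|\le h+C\langle x\rangle^{-1/2}+3\delta\langle\xi\rangle\quad(x\le0),\tag{19}$$

where $\int h^2\le CE$. The bound uses only (3), (4) and $|r|<1$. The sound field thus enters as a square-integrable perturbation of Airy's equation, however rough the field may be.

Set $Z=\min\{\xi^2,(\delta\xi)^{-2}\}\le1/\delta$. The Cauchy–Schwarz inequality for $h$, and direct integration for the other two terms, give

$$\int_{-Z}^{\Lambda}|W|\,\langle\zeta\rangle^{-1/2}d\zeta\le CK .\tag{20}$$

Let $N=\langle\zeta\rangle^{1/2}|f|^2+\langle\zeta\rangle^{-1/2}|f'|^2$, normalized to $1$ at $\zeta=0$. For $\zeta\le0$, write $f=a_1\mathrm{Ai}+a_2\mathrm{Bi}$ by variation of constants. Then $N$ is comparable to $|a_1|^2+|a_2|^2$, whose logarithmic derivative is at most $C|W|\langle\zeta\rangle^{-1/2}$ in modulus. Hence $N=e^{O(K)}$ on $[-Z,0]$. Gronwall's inequality also gives $N\le e^{CK}$ for $0\le\zeta\le C\zeta_0$, where $\zeta_0=K^{2/3}$.

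The first step is to bound the flux $J$ from below:

$$J\ge e^{-CK}/\langle\xi\rangle\qquad(\zeta\ge0).\tag{21}$$

Since $J$ increases with $\zeta$, it suffices to prove this at one point with $\zeta\le0$.

If $\delta\xi^2\le1$, take the point $\zeta=-Z$, which is $x=0$. There (13), (18) and Cauchy–Schwarz give $\sigma\le CK$, so $J\ge e^{-CK}|f|^2$. Also $|w|\le|\varphi|+|\lambda|$, so $N\le C(1+E)\langle\xi\rangle|f|^2$. This gives (21).

If $\delta\xi^2>1$, then $Z\ge e^{2\Gamma}$. On $[-Z,-Z/2]$ the coefficients $a_1,a_2$ barely change during one Airy oscillation. The integral of $|f|^2$ over this interval is therefore at least $e^{-CK}Z^{1/2}$, and (14) gives (21).

There is also an upper bound. From $|\varphi||r|=|w-i\lambda|\ge|\xi|-|w|$ we get $|\xi|(1-|r|)\le||\varphi|-|\xi||+|w|$. With (13), this yields

$$\langle\xi\rangle(1-|r|^2)\le C(\sqrt\Lambda+|w|)\qquad(0\le\zeta\le\Lambda).\tag{22}$$

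Multiplying by $|f|^2$ and using (21) shows that $N\ge e^{-CK}$ on $[0,\Lambda]$.

The second step is to show that $f$ follows the growing Airy solution. For $\zeta_0\le\zeta\le\Lambda$, write $f=f_++f_-$ and $f_\zeta=\sqrt\zeta\,(f_+-f_-)$. Then

$$|\partial_\zeta f_\pm\mp\sqrt\zeta f_\pm|\le\gamma\,(|f_+|+|f_-|),\qquad \gamma=\frac h{2\sqrt\zeta}+\frac C\zeta,\qquad \int_{\zeta_0}^\Lambda\gamma\le CK .$$

If $|f_+|\le|f_-|$ throughout $[\zeta_0,\zeta]$, then $N(\zeta)\le\exp(CK-\frac43\zeta^{3/2})$. The lower bound on $N$ therefore forces $|f_+|\ge|f_-|$ at some point $\zeta_1\le C\zeta_0$.

Beyond that point, $\varrho=|f_-/f_+|$ obeys $\varrho_\zeta\le-2\sqrt\zeta\,\varrho+\gamma(1+\varrho)^2$. Let $\eta(\zeta)=\sqrt{(1+E)/\zeta^{3/2}}$, which is at most $C_0^{-1/2}$. Cauchy–Schwarz gives

$$\int_{\zeta_1}^\zeta\gamma(s)\,e^{-\frac43(\zeta^{3/2}-s^{3/2})}ds\le C\eta(\zeta).$$

So $\varrho$ stays below $2$, and it is $O(\eta)$ for $\zeta\ge\zeta_2=2\zeta_1$. On $[\zeta_2,\Lambda]$ we conclude that

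$$w=-\sqrt\zeta\,[1+O(\eta)],\qquad \ln|f(\zeta)/f(\zeta_2)|=\tfrac23\zeta^{3/2}+O(K).\tag{23}$$

The last step locates the soliton. Since $m=J/(4\delta|f|^2)$, Eqns. (21)–(23) give $m(\zeta_2)=e^{\Gamma+O(K)}$. The first equation in (16) can be written

$$m_\zeta=1-2(\delta-\mathrm{Re}\,w)\,m .$$

Integrating it from $\zeta_2$, we obtain for $2\zeta_2\le\zeta\le\Lambda$

$$m=M+\frac{1+O(\eta)}{2\sqrt\zeta},\qquad M=\exp\big[\Gamma-\tfrac43\zeta^{3/2}+O(K)\big],$$

where $M$ is the homogeneous part. Define $\zeta=\nu^2$ as the point where the decreasing function $2\sqrt\zeta\,M$ equals $1$. For large $C_0$ it lies well inside this range, and it satisfies (7).

For $|x-q|\le\eta\nu^2$, Eqn. (23) gives $2\nu M=\exp\{2\nu(x-q)[1+O(\eta)]\}$. Hence

$$1/m=\nu\,[1-\tanh\nu(x-q)]+O(\eta\nu).$$

In the same window, $r=(w-i\lambda)/\bar\varphi$ with $w=-\nu+O(\eta\nu)$, and (13) gives $|\varphi|=\sqrt{\nu^2+\xi^2}+O(\eta\nu)$. Substituting into (6), and into $R'=m^{-2}-2(\delta-\mathrm{Re}\,w)/m$, yields (8). This proves (A).

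For (B) we use the fact that $D$ differentiates along the parabolas $k=\text{const}$, which are the trajectories of Eqn. (2). We can thus integrate (15) and (16) along them from $t=0$. The conditions in (B) hold along the whole arc. Reversing $t$ conjugates $\psi$, so we take $t\ge0$.

At $t=0$, $r$ is real and negative. Writing $r=(g-1)/(g+1)$ turns (5) into $g'=2ug-\delta(1-g^2)$ with $g(+\infty)=1$. Thus

$$g=e^{-2I(x)}+\delta\int_x^\infty(1-g^2)\,e^{-2[I(x)-I(s)]}ds .$$

Here $e^{-2I}\le g<1$, so $1-g^2\le\min(1,4I)$ and the integral is bounded. Hence $g\le e^{-2I}+C\delta$. Laplace's method then evaluates the integral as $1/2k+O(k^{-4})$. Using $m=g/[\delta(1+g)^2]$ and (3), we obtain at $t=0$

$$k(1+r)=O(k^{-5}),\qquad m=\Big[\frac1{2k}+\frac{e^{-4k^3/3}}{2\delta}\Big][1+O(k^{-3})].\tag{24}$$

For $t\ge0$, let $e^{i\beta}=(k+i\xi)/c$, so that $D\beta=k/2c^2$ and $Dc=\xi/2c$. Write $r=-e^{i\beta}+y/c$. With (3), Eqns. (5) and (15) become

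$$\begin{aligned}cr'&=y(2k-y)+2\delta cr+O(c^{-4}),\\ Dy&=\frac{i}{4c^2}\,y(2k-y)+i\delta cr'+\frac{ir}{8c^3}+O(c^{-6}).\end{aligned}$$

As long as $|y|\le k^{-2}$, these imply

$$D(e^{-i\beta}y)=-\frac i{8c^3}+O(k^{-4}c^{-2}+\delta/k).$$

Now $\int_0^tc^{-3}dt=2\xi/k^2c$ and $\int_0^tc^{-2}dt\le\pi/k$, while $\delta t\le2k^{-4}$. Therefore

$$y=-\frac{i\xi e^{i\beta}}{4k^2c}+O(k^{-5}),$$

which shows that $|y|\le k^{-2}$ never fails.

It follows that $\mathrm{Im}(\bar rr')=\xi/2kc^2+O(k^{-4}c^{-1})$ and $u'\,\mathrm{Im}\,r=\xi/2c^2+O(k^{-2}c^{-2})$. For $Y=c\,(m-1/2k)$, the second equation in (16) then reduces to

$$DY=O(k^{-2}c^{-2})\,Y+O(k^{-4}).$$

Integrating from (24) gives

$$m=\frac{1+e^{2\Theta}}{2k}\,[1+O(k^{-3})].$$

Inserting $r$ and $m$ into $\psi=u+r/m$ and $|\psi|^2-u^2=2u\,\mathrm{Re}\,r/m+|r|^2/m^2$ gives (9).

Finally, $\Theta$ decreases in $k$ for $k\ge1$. Its zero $k=\nu$ is large when $\delta$ and $\delta|t|$ are small. There $\delta c=\nu^2e^{-4\nu^3/3}$, so the conditions for (9) hold throughout $|x-q|\le\nu^2/2$. This proves (B).

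To see how the soliton ends, we derive (12). Let $b=\sqrt{\delta|\xi|}$ be large. Write $p=Pe^{i\theta}$ with $P=|p|$, and set

$$X=|\psi|^2-u^2,\qquad \Omega=\Omega_1+i\Omega_2=e^{-i\theta}r'/m .$$

Eqn. (5) is equivalent to the first two relations below, and the third follows from the first:

$$\Omega_1=2\delta(P+2u\cos\theta),\qquad \Omega_2=-2(\xi P+Ru\sin\theta),\qquad X=\frac{P\,\Omega_1}{2\delta}.\tag{25}$$

Differentiating (5) and using (16) gives $|\Omega|'\ge R|\Omega|-2R|u'|$. Hence

$$|\Omega(x)|\le2\int_x^\infty|u'(s)|\,R(s)\,e^{-\int_x^sR}\,ds .$$

The right side is twice an average of $|u'|$, and $R\ge2\delta$. So $|\Omega|\le C$ everywhere. Splitting the integral at $s=x/2$ gives $|\Omega|\le C(1/u+e^{-\delta|x|})$ for $x\le-1$. In particular, $u|\Omega|\le C\delta^{-1/2}$ everywhere, and $u|\Omega|\le C$ where $u\ge|\xi|/2$.

Where $u\le|\xi|/2$, the second relation in (25) and $R\le P+2\delta$ give $P\le(4\delta u+|\Omega|)/|\xi|$. Thus $|X|\le C/b^2$.

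Where $u\ge|\xi|/2$, we eliminate $\theta$ from (25) and find

$$u^2-\xi^2=\frac{R^2}4-\frac{4b^4}{R^2}+O\big(Rb^{-2}+1+R^{-2}\big).$$

For $|\xi|/2\le u\le|\xi|$ this forces $R\le Cb$, and so $|X|\le C/b$.

For $u\ge|\xi|$ it forces $R\ge P\ge b/C$. On this half-line we differentiate $X=2u\,\mathrm{Re}\,p+P^2$, using (17) and (25):

$$X'=RX\Big(1+\frac X{P^2}\Big)+S,\qquad S=2u'P\cos\theta-2u\,\Omega_2\sin\theta .$$

Here $|S|\le C$, because $P\le2u+Cb^{-2}$. Take a sufficiently large constant $C_1$, and then take $b$ large. At any point where $|X|=C_1/b$, the derivative $X'$ has the sign of $X$. Moving into the cloud from the point $u=|\xi|$, $|X|$ therefore cannot reach $C_1/b$. This proves (C).

It remains to derive (D). Far inside the cloud, the quiet solution carries a weak density shelf $X\simeq-1/c$, whose energy diverges logarithmically. We first remove it by a second transformation. In the rest of this derivation time is bounded, and constants may depend on that bound, on $\delta$, and on the parameter $\alpha>\delta$ introduced next.

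Let $\hat r,\hat p,\hat R$ be defined as before with $\varphi=u$, but at $\lambda=\xi-i\alpha$, so that $\hat R<0$. Eqn. (15) again holds. Indeed (14) now makes $J$ decay exponentially at $-\infty$, whereas the time evolution amplifies $\chi$ by only $e^{O(\sqrt{|x|})}$. The superposition formula for two Bäcklund transformations [8] gives the solution $u+\Phi$, with

$$\Phi=\frac{4(\alpha^2-\delta^2)(\hat p-p)}{(\hat R-R)^2-|\hat p-p|^2}.\tag{26}$$

The denominator is at least $4(\alpha+\delta)^2$. Eqn. (5) gives

$$\hat r=\int_{-\infty}^xe^{-2(\alpha+i\xi)(x-s)}\,u\,(1-\hat r^2)\,ds .$$

As $\alpha\to\infty$, therefore, $\hat p\to-2u$ and $\hat R=-2\alpha+o(1)$. So $u+\Phi\to-\psi$ locally uniformly, and it suffices to approximate $u+\Phi$ for fixed $\alpha$.

By the same integral and (18), $\Phi$ and its derivatives decay exponentially at $+\infty$. At $-\infty$, the condition $|r|<1$ selects the differentiable WKB expansion [17]

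$$r=\mp\sqrt{1-\lambda^2/c^2}-i\lambda/c+O(c^{-4}),$$

with the upper sign for $\mathrm{Im}\,\lambda>0$. It gives $p=-2c\mp2i\xi+O(1/c)$ and $R=\pm2c+O(1/c)$, the lower signs applying to $\hat p$ and $\hat R$. Thus

$$\Phi=i\xi(\alpha^2-\delta^2)/|x|+O(|x|^{-3/2}),\tag{27}$$

and $u+\Phi$ has finite energy.

Next let $u_\epsilon>0$ be the ground state of the trap. It converges to $u$ locally, with all derivatives. This is well known [18], and the argument is short. Since $V-\kappa^2\ge-C|x|$, comparison with supersolutions on unit intervals gives $u_\epsilon^2\le C\langle x\rangle$. Subsequences therefore converge to nonnegative solutions of $u''=2(x+u^2)u$ that decay at $+\infty$. The limit is not zero, because $-\frac12\partial_x^2+V-\kappa^2+u_\epsilon^2\ge0$, whereas $-\frac12\partial_x^2+x$ has negative spectrum. So it is $u$ [12].

Let $\Phi_L$ be $\Phi$ cut off smoothly between $|x|=L$ and $2L$, and put $a=u_\epsilon+\Phi_L$. Write the true solution with initial value $a(0)$ as $a+z$. Define

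$$A_\epsilon=\partial_x-u_\epsilon'/u_\epsilon,\qquad \rho=|a|^2-u_\epsilon^2,\qquad n=|a+z|^2-|a|^2 .$$

Then

$$iz_t=\mathcal F+Q,\qquad \mathcal F=\tfrac12A_\epsilon^\dagger A_\epsilon z+\rho z+n(a+z),$$

where the residual $Q=\frac12A_\epsilon^\dagger A_\epsilon a+\rho a-ia_t$ vanishes for $|x|>2L$. As $\epsilon\to0$, only the cutoff terms in $Q$ survive. They are supported in $L\le|x|\le2L$, and by (27) they and their derivatives are $O(L^{-3/2})$. With $\omega=1/\langle x\rangle$ and $L^2$ norms, it follows that for small $\epsilon$

$$\begin{gathered}|\rho|+|\rho_t|+|a_t|^2+|Q|^2\le C\omega,\qquad |a|^2\le C/\omega,\\ \|A_\epsilon Q\|^2+\|\omega^{-1/2}Q\|^2\le C/L,\end{gathered}$$

with $C$ independent of $L$ and $\epsilon$.

Now set

$$H=\int\big(\tfrac12|A_\epsilon z|^2+\rho|z|^2+\tfrac12n^2\big),\qquad B=\int\omega|z|^2 .$$

The equation for $z$ gives

$$\begin{aligned}\dot H&=\int\big[\rho_t|z|^2+2n\,\mathrm{Re}(\bar a_tz)+2\,\mathrm{Im}(\bar{\mathcal F}Q)\big],\\ \dot B&=\int\big[\omega'\,\mathrm{Im}(\bar zA_\epsilon z)+2\omega\,\mathrm{Im}\,\bar z(na+Q)\big].\end{aligned}$$

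For a large constant $C_2$, the quantity $\mathcal H=H+C_2B$ is comparable to $\|A_\epsilon z\|^2+\|n\|^2+B$. Cauchy–Schwarz gives $|\dot{\mathcal H}|\le C\mathcal H+C/L$. Since $\mathcal H(0)=0$, we have $\mathcal H\le C/L$. By Sobolev's inequality, $z$ is then uniformly small on any fixed interval. Taking $\alpha$ large, then $L$ large, then $\epsilon$ small, and changing the overall sign, proves (D).

We add a remark on experimental scales. For atoms of mass $m_a$, our unit of length is the surface thickness $\ell=(\hbar^2/m_aF)^{1/3}$. A soliton at rest a distance $d$ inside the edge has $G_0=\frac43(d/\ell)^{3/2}$. By (10), while $\ln\langle t\rangle\ll G_0$ it lags behind the trajectory of Eqn. (2) by about $(4\nu_0)^{-1}\ln(1+t^2/4\nu_0^2)$. This lag is of the order of its own width. The lifetime grows so quickly with $d$ that, in a realistic cloud, dissolution during a single passage should be visible only for solitons that turn within a few $\ell$ of the edge.

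The limits of these results should be stated. The estimates that are uniform in time are for a uniform force. For curved traps, (D) covers any window that is fixed in edge units, including the whole lifetime $1/\delta$, but it does not cover oscillations across the cloud. Also, (A) concerns the states (6), with the background arbitrary. We have not shown that every state close to a soliton in energy arises from a background of small energy.

In conclusion, under a uniform force the particle picture of Ref. [1] holds for a time exponentially long in $G/F$, and it needs no assumption on the sound field beyond a bound on its energy. The Mössbauer effect fails only logarithmically: the soliton loses an energy $F$ for each $e$-fold increase in time. Ref. [1] expected a dark soliton to end by escaping from the trap. The quiet solitons found here turn back at the edge, however close to it they come, and end as sound inside the cloud.
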